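\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\bR{\overline{\mathbf{R}}}
\def\bC{\overline{\mathbf{C}}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\bt{\mathbf{t}}
\def\bs{\mathbf{s}}
\def\Q{\mathcal{Q}}
\newenvironment{stat}[1]{\par\vspace{.1in}\noindent{\bf #1}\ \em}{\par\vspace{.1in}}
\newenvironment{pf}[1]{\par{\em #1}.\ }{\hfill$\square$\par\vspace{.1in}}
\title{Transcendental meromorphic functions\\ with real critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Every non-constant function $f$ meromorphic in the plane is a ratio of two
solutions of the differential equation
\begin{equation}\label{DE}
w''+Pw=0,\qquad 2P=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2 .
\end{equation}
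The poles of $P$ are the critical points of $f$, multiple poles of $f$ included.
Two functions have the same $P$ exactly when they are {\em equivalent}, that is,
one is a fractional-linear function of the other. A function is {\em real} if
it maps $\R$ into $\bR=\R\cup\{\infty\}$. Thus $P$ is real if and only if $f$ is
equivalent to a real function.

Suppose that all critical points of $f$ are real. When does it follow that $P$ is
real? And what are all the functions with given real critical points?

The first question can also be asked about {\em curves} $f=(f_1:\ldots:f_n)$,
$n\geq2$, where the $f_j$ are linearly independent entire functions without
common zeros. Critical points are replaced by {\em inflection points}, the zeros
of the Wronskian of $f_1,\ldots,f_n$. Two curves are equivalent if they differ by
a projective transformation, and a curve is real if the $f_j$ can be chosen real.
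The following cases have been studied.
\begin{itemize}
\item
A rational function with real critical points is equivalent to a real one.
This is a theorem of Eremenko and Gabrielov \cite{EG1}.
\item
The same holds for rational curves with real inflection points. This was the
conjecture of B. and M. Shapiro. It was proved by Mukhin, Tarasov and Varchenko
\cite{MTV1}, and later by another method in \cite{LP}.
\item
It also holds when $f_j=g_je^{\lambda_jz}$ with polynomials $g_j$ and real
$\lambda_j$ \cite{MTV1,MTV3}.
\item
When $P$ is a polynomial, $f$ is called a Nevanlinna function. It has no critical
points and $P$ is arbitrary, so some further hypothesis is needed. Gundersen
\cite{G} showed that $P$ is real if a solution of (\ref{DE}) has infinitely many
real zeros. Eremenko and Merenkov \cite{EM} described the Riemann surfaces of
real Nevanlinna functions with only real zeros. They also observed that a real
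Nevanlinna function with $\deg P\geq1$ and only real asymptotic values has at
most one real zero.
\end{itemize}

For rational functions the second question has a combinatorial answer. Let
$E\subset\R$ have no finite accumulation points. A {\em net} on $E$ is a set of
disjoint pairs of points of $E$ with the following property: if $\{a,b\}$ is a
pair, then every point of $E$ between $a$ and $b$ is paired with another point
between $a$ and $b$. Some points may be left unpaired.

Let $H$ be the upper half-plane. If $f$ is real and has only real critical
points, then $H\cap f^{-1}(\bR)$ consists of disjoint analytic curves, which we
call {\em edges}. Exactly one edge issues from each simple critical point, and it
goes to another critical point or to infinity. If all critical points are simple,
the pairs joined by edges form a net, the {\em net of $f$}. Equivalent real
functions have the same net. The next theorem is from \cite{EG1,EG2,EGSV}, where
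the unpaired points appear as vertices joined to a vertex at infinity.

\begin{stat}{Theorem A}
Let $E\subset\R$ be finite. Each net on $E$ is the net of exactly one equivalence
class of rational functions whose critical points in $\C$ are simple and form the
set $E$.
\end{stat}

All these results concern finitely many critical points. We remove this
restriction. As usual, $T(r,f)$ is the Nevanlinna characteristic.

\begin{stat}{Theorem 1}
Let $f=(g_1e^{h_1}:\ldots:g_ne^{h_n})$ be a curve, where the $g_j$ are meromorphic
functions, the $h_j$ are real entire functions, and
\begin{equation}\label{small}
\liminf_{r\to\infty}\frac1r\sum_{j=1}^n\bigl(T(r,g_j)+T(r,h_j)\bigr)=0 .
\end{equation}
If all inflection points of $f$ are real, then $f$ is equivalent to a real curve.
In particular, a meromorphic function with only real critical points is
equivalent to a real function if
\begin{equation}\label{o}
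\liminf_{r\to\infty}T(r,f)/r=0 .
\end{equation}
\end{stat}

Taking $h_j=0$ and $g_j=f_j/f_1$, we obtain the Shapiro conjecture for all curves
of lower order less than one. The growth condition is sharp for every $n$. Indeed,
let $c^2\notin\R$. The Nevanlinna function $f=e^{cz}$ has characteristic
$|c|r/\pi$, where $|c|$ can be arbitrarily small. The curve $(1:f:\ldots:f^{n-1})$
has no inflection points and is not equivalent to a real curve.

\begin{stat}{Theorem 2}
Let $E\subset\R$ be an infinite set with $\sum_{x\in E}1/(1+|x|)<\infty$. Each net
on $E$ is the net of exactly one equivalence class of meromorphic functions which
satisfy $(\ref{o})$ and whose critical points are simple and form the set $E$.
These functions are ratios of entire functions of zero exponential type.
\end{stat}

Theorems 1 and 2 describe all transcendental functions of order less than one
with simple real critical points. For $E=\{\pi^2k^2:k\geq1\}$, say, there is a
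continuum of classes, and the net without pairs gives $\cos\sqrt z$.

For functions of arbitrary growth, condition (\ref{o}) can be replaced by a
comparison of the values at conjugate points. If all critical points of $f$ are
real, put
$$K(z)=\frac{f(z)-f(\bar z)}{2i\sqrt{f'(z)f'(\bar z)}},\qquad z\in H .$$
This is a smooth complex-valued function, determined up to sign by the class of
$f$. We write $\|DK\|=|K_z|+|K_{\bar z}|$.

\begin{stat}{Theorem 3}
For a non-constant meromorphic function $f$ with only real critical points the
following are equivalent:
\newline
(a) $f$ is a locally uniform limit, in the spherical metric, of rational functions
with only real critical points;
\newline
(b) $f$ is equivalent to a real function whose asymptotic values lie in $\bR$;
\newline
(c) $\|DK\|\leq2$ in $H$;
\newline
(d) $\log^+\|DK(z)\|=o(|z|)$ as $z\to\infty$ in $H$.
\newline
They hold whenever $(\ref{o})$ holds. If $f$ has finite order, they are also
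equivalent to each of the conditions
\newline
(e) $|f(z)-f(\bar z)|^2\leq|z-\bar z|^2|f'(z)f'(\bar z)|$, that is,
$|K(z)|\leq\im z$ in $H$;
\newline
(f) $\log^+|K(z)|=o(|z|)$ as $z\to\infty$ in $H$.
\end{stat}

Reality of $f$ is not assumed in (c)--(f). The equivalence of (a) and (b) is a
meromorphic counterpart of the description of limits of polynomials with real
critical points, due to Laguerre, P\'olya and MacLane \cite{L,Mac}.

For Nevanlinna functions, Theorem 3 gives reality of the spectrum of a
non-self-adjoint problem with several spectral parameters. Let $h$ be a real monic
polynomial of degree $m\geq1$, and
\begin{equation}\label{pot}
P=-h^2+\lambda_{m-1}z^{m-1}+\ldots+\lambda_0,\qquad\lambda_k\in\C .
\end{equation}
The Stokes sectors of (\ref{DE}) are
$S_j=\{z:|\arg z-\pi j/(m+1)|<\pi/(2m+2)\}$, with $j$ taken modulo $2m+2$. A
non-zero solution is {\em subdominant} in $S_j$ if it tends to zero along the rays
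of $S_j$.

\begin{stat}{Theorem 4}
Suppose that for each $j=1,\ldots,m$ the equation $(\ref{DE})$, $(\ref{pot})$ has a
solution subdominant in both $S_j$ and $S_{-j}$. Then
$\lambda_0,\ldots,\lambda_{m-1}$ are real. Up to a real dilation of $z$, the
equations obtained in this way are exactly those of the real Nevanlinna functions
with $\deg P\geq1$ and only real asymptotic values.
\end{stat}

For $m=1$ this is the harmonic oscillator. No sign conditions are imposed on the
coefficients of $h$.

Theorems 1, 3 and 4 come from the Phragm\'en--Lindel\"of principle, applied to
subharmonic functions introduced in the next section. Their proofs do not use
\cite{EG1,MTV1}. The proof of Theorem 2 uses Theorem A and the Gaudin operators, as
in \cite{MTV1,MTV2}.

\section{A family of subharmonic functions}

We write $g^*(z)=\overline{g(\bar z)}$. A bar over a matrix means conjugation of
its entries, without transposition.

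The Phragm\'en--Lindel\"of principle is needed in the following form. Let $v\geq0$
be subharmonic in $H$ and bounded on bounded sets, and let $v$ tend to zero at all
real points outside a discrete set. Then
\begin{equation}\label{PL}
\liminf_{r\to\infty}\frac1r\int_0^\pi v(re^{i\theta})\,d\theta=0
\quad\mbox{implies}\quad v=0 .
\end{equation}
Indeed, the harmonic measure of a half-disc of radius $r$, seen from a fixed
point, has density $O(1/r)$ with respect to $d\theta$ on the semicircle.

Let $F$ be a column of $n$ linearly independent entire functions, and
$$\Phi_F=(F,F',\ldots,F^{(n-1)}),\qquad W=\det\Phi_F .$$
Assume that the zero set $Z$ of $W$ is real. The matrix
$$A=\Phi_F\,\Phi_{F^*}^{-1}$$
is holomorphic and invertible in $\C\setminus Z$, and $A\bar A=I$ on
$\R\setminus Z$. It is the linear map that takes the jet of $F^*$ to the jet of
$F$. For $n=2$ and real $W$ it is an osculating M\"obius transformation in the
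sense of \cite{Th}. We record three properties.
\vspace{.1in}

\noindent
1. {\em The matrix $A$ does not change when $F$ and $F^*$ are multiplied by the same
scalar function.} By the Leibniz rule, $\Phi_F$ and $\Phi_{F^*}$ are then multiplied
on the right by the same triangular matrix.
\vspace{.1in}

\noindent
2. {\em The derivative $A'$ has rank at most one.} Differentiating the identities
$A\,(F^*)^{(j)}=F^{(j)}$, $j\leq n-1$, gives $A'\,(F^*)^{(j)}=0$ for $j\leq n-2$. So
$A'=\xi\ell$, where $\ell$ is the last row of $\Phi_{F^*}^{-1}$, and
$\xi=A'\,(F^*)^{(n-1)}$ is a holomorphic column.
\vspace{.1in}

\noindent
3. {\em Let $\rho(z)$ be the spectral radius of $A(z)\overline{A(z)}$. If
$A=\Lambda B\Lambda^{-1}$ with diagonal $\Lambda$, then $\rho\leq\|B\|^2$.} Indeed,
$U=\Lambda^{-1}\bar\Lambda$ is unitary, and
$\Lambda^{-1}A\bar A\Lambda=BU\bar B\bar U$.

\begin{stat}{Proposition 1}
The functions
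$$\tau=\tr(A\bar A),\qquad u_s=\log|\det(I+sA\bar A)|,\quad s>0,$$
are subharmonic in $\C\setminus Z$. If $\tau$ is constant, then $A$ is constant.
\end{stat}

\begin{pf}{Proof}
The matrices $A\bar A$ and $\bar AA$ are similar, so the trace and the determinant
in the statement are real. For any column $x$ we have
$$\tr(x\ell\,\bar x\bar\ell)=(\ell\bar x)(\bar\ell x)=|\bar\ell x|^2 .$$
Since $A$ is holomorphic and $\bar A$ is antiholomorphic, property 2 gives
$$\tau_{z\bar z}=\tr(A'\overline{A'})=|\bar\ell\xi|^2\geq0 .$$
Put $X=I+sA\bar A$. Where $X$ is invertible we have $(u_s)_z=s\tr(X^{-1}A'\bar A)$
and $I-s\bar AX^{-1}A=\bar X^{-1}$. Therefore
\begin{align*}
(u_s)_{z\bar z}&=s\tr\bigl(X^{-1}A'(I-s\bar AX^{-1}A)\overline{A'}\bigr)\\
&=s\tr\bigl(X^{-1}A'\;\overline{X^{-1}A'}\bigr)=s|\bar\ell X^{-1}\xi|^2\geq0 .
\end{align*}
At the remaining points $u_s=-\infty$, so $u_s$ is subharmonic throughout.

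If $\tau$ is constant, the holomorphic function $\ell^*(t)\xi(z)$ of two variables
vanishes for $t=\bar z$, and hence identically. As $\ell^*$ is the last row of
$\Phi_F^{-1}$, this means that
$$\det\bigl(F(t),\ldots,F^{(n-2)}(t),\xi(z)\bigr)=0\quad\mbox{for all }t .$$
If $\xi(z)\neq0$ for some $z$, then the projection of $F$ to $\C^n/\C\xi(z)$ has zero
Wronskian. This contradicts the linear independence of the components of $F$.
So $\xi=0$ and $A'=0$.
\end{pf}

\begin{stat}{Proposition 2}
If
$$\liminf_{r\to\infty}\frac1r\int_0^{2\pi}\log^+\rho(re^{i\theta})\,d\theta=0,$$
then the space spanned by the components of $F$ has a basis of real functions.
\end{stat}

\begin{pf}{Proof}
We first show that $\rho$ is bounded near each point of $Z$. This point is real, so
we may assume that it is $0$. Replacing $F$ by $LF$, with a constant invertible
matrix $L$, replaces $A\bar A$ by $LA\bar AL^{-1}$. So we may also assume that
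$f_j=z^{m_j}(1+O(z))$ with distinct $m_j$. Then
$$\Phi_F=\Lambda\,C\,\diag(1,z^{-1},\ldots,z^{1-n}),\qquad\Lambda=\diag(z^{m_j}),$$
where $C$ is holomorphic and $\det C(0)$ is the Vandermonde determinant of the $m_j$.
Thus $A=\Lambda B\Lambda^{-1}$, where $B=C(C^*)^{-1}$ is holomorphic at $0$. By
property 3, $\rho$ is bounded near $0$.

Now $u_s\leq n\log(1+s\rho)$, and $u_s=n\log(1+s)$ on $\R\setminus Z$. Applying
(\ref{PL}) to $(u_s-n\log(1+s))^+$ in each half-plane, we obtain
$$\det(I+sA\bar A)\leq(1+s)^n,\qquad s>0 .$$
Letting $s\to0$ gives $\tau\leq n$ in $\C\setminus Z$. Equality holds on
$\R\setminus Z$, so $\tau$ is constant by the maximum principle. By Proposition 1,
$F=AF^*$ with constant $A$. The span of the $f_j$ is therefore invariant under $*$,
and it is spanned by the real functions $f_j+f_j^*$ and $i(f_j-f_j^*)$.
\end{pf}

A curve with real inflection points can always be represented by a column $F$ with
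real $W$. Indeed, $W=e^g\Pi$ with a real Weierstrass product $\Pi$, and we can
multiply $F$ by $e^{-g/n}$.
\vspace{.1in}

\begin{pf}{Proof of Theorem 1}
Let $T(r)$ be the sum in (\ref{small}). Let $\mathcal F$ be the set of meromorphic
functions $b$ such that $T(r,b)=O(T(cr)+\log r)$ for some $c=c(b)$. This is a field.
It is closed under $*$ and, by the lemma on the logarithmic derivative
\cite[Ch.~3]{GO}, under differentiation. It contains every meromorphic function
whose $n$-th power it contains.

Let $G$ be the column $(g_je^{h_j})$. Its Wronskian is $\Delta e^{h_1+\ldots+h_n}$
with $\Delta\in\mathcal F$. Represent the curve by $F=\gamma G$ with real $W$; here
$\gamma$ is meromorphic. The identity $W=W^*$ shows that $\eta=\gamma/\gamma^*$
satisfies $\eta^n=\Delta^*/\Delta$, so $\eta\in\mathcal F$. Using property 1 and
$h_j^*=h_j$, we find
$$A=\Phi_{\eta G}\,\Phi_{G^*}^{-1}=\Lambda B\Lambda^{-1},\qquad
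\Lambda=\diag(e^{h_j}),$$
where the entries of $B$ belong to $\mathcal F$. By property 3,
$$\int_0^{2\pi}\log^+\rho(re^{i\theta})\,d\theta=O(T(cr)+\log r).$$
In view of (\ref{small}), Proposition 2 applies. For a meromorphic function we take
$g_1=1$, $g_2=f$ and $h_1=h_2=0$.
\end{pf}

\section{Real asymptotic values}

In this section $f$ is a non-constant meromorphic function with only real critical
points, and $y=\im z$. The solutions $w_1=1/\sqrt{f'}$ and $w_2=f/\sqrt{f'}$ of
(\ref{DE}) have holomorphic branches in each half-plane. Their Wronskian is $1$, and
\begin{equation}\label{K}
2iK(z)=w_1(\bar z)w_2(z)-w_2(\bar z)w_1(z).
\end{equation}

\begin{stat}{Proposition 3}
If $\int_0^\pi\log^+\|DK(re^{i\theta})\|\,d\theta=o(r)$, then $f$ is equivalent to a
real function.
\end{stat}

\begin{pf}{Proof}
Write $f=f_2/f_1$ with real $W$, and choose branches of $\sqrt W$ in the two
half-planes so that $(\sqrt W)^*=\sqrt W$. By property 1 we can compute $A$ from the
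column $F/\sqrt W$, whose components are $w_1,w_2$. Let $\Psi$ be its Wronski matrix.
Then $A(z)=\Psi(z)\overline{\Psi(\bar z)}^{\,-1}$, so $A\bar A$ is similar to
$M\bar M$, where $M(z)=\Psi(\bar z)^{-1}\Psi(z)$. For $z\in H$, formula (\ref{K})
gives
$$M=2i\begin{pmatrix}-K_{\bar z}&-K_{z\bar z}\\K&K_z\end{pmatrix}.$$
As $\det M=1$, we have $KK_{z\bar z}=K_zK_{\bar z}-1/4$. Hence
$$|\tr M\bar M|\leq4\left(|K_z|^2+|K_{\bar z}|^2+2|KK_{z\bar z}|\right)
\leq2+4\|DK\|^2 .$$
Since $\det M\bar M=1$ and $M(\bar z)=M(z)^{-1}$, it follows that
$\rho(\bar z)=\rho(z)\leq3+4\|DK(z)\|^2$. It remains to use Proposition 2.
\end{pf}

If $f$ is real, then $K$ is real-valued and $|K|=|\im f|/|f'|$. In this case the
components of $H\setminus f^{-1}(\bR)$ will be called {\em faces}.

\begin{stat}{Proposition 4}
Let $f$ be real.
\newline
(i) If all asymptotic values lie in $\bR$, then each face is mapped conformally onto
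a half-plane, $|K|\leq y$, and $\|DK\|\leq2$.
\newline
(ii) If $\liminf_{r\to\infty}r^{-1}\int_0^\pi\log^+|K(re^{i\theta})|\,d\theta=0$,
then all asymptotic values lie in $\bR$.
\end{stat}

\begin{pf}{Proof}
(i) There are no critical or asymptotic values in the upper and lower half-planes, so
$f$ is a covering over each of them. This proves the first assertion. In a face,
$1/|K|$ is the density of its hyperbolic metric. The face lies in $H$, so $|K|\leq y$
by the Schwarz lemma. If $z=\phi(\zeta)$ is the inverse map, then
$K=\pm\im\zeta\,|\phi'(\zeta)|$, and
$$\|DK\|=\left|1+i\,\im\zeta\,\frac{\phi''(\zeta)}{\phi'(\zeta)}\right|\leq2 .$$
The last step is Bieberbach's inequality $|a_2|\leq2$ transferred to a half-plane.
By continuity the estimates hold on the edges too.

(ii) We use the comparison argument of Ahlfors \cite{Ah}. Where $K\neq0$ we have
$\Delta\log|K|=-K^{-2}$, while $\Delta\log y=-y^{-2}$. So $v=\log^+(|K|/y)$ is
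subharmonic in $H$. Let $x_0\in\R$; we may assume that $f(x_0)\neq\infty$. Since
$|f'(z)|\sim c|z-x_0|^k$ for some $c>0$ and $k\geq0$, integration along a vertical
segment gives $|\im f(z)|\leq(1+o(1))\,y|f'(z)|$ as $z\to x_0$. So $v$ tends to zero
at every real point, and (\ref{PL}) gives $|K|\leq y$.

This inequality says that a branch of $f^{-1}$ with values in $H$, defined near a
non-real point, does not increase hyperbolic length. Its continuation along any
smooth compact path disjoint from $\bR$ therefore stays in a compact part of $H$,
where $f$ is locally univalent. By the monodromy theorem the branch extends to the
whole half-plane, so each face is mapped conformally onto a half-plane. A curve on
which $f$ has a non-real limit lies eventually in one face or in its reflection, and
so it cannot tend to infinity.
\end{pf}

\begin{pf}{Proof of Theorem 3}
By Proposition 4(i), (b) implies (c) and (e). It is clear that (c) implies (d) and
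that (e) implies (f).

Assume (d). By Proposition 3 we may take $f$ real. As $K$ vanishes on the real axis,
integration along semicircles gives (f), and Proposition 4(ii) gives (b).

Assume (\ref{o}). By Theorem 1 we may take $f$ real. Then $|K|\leq|f/f'|$ and
$T(r,f/f')=O(T(2r,f)+\log r)$, so Proposition 4(ii) again gives (b). In particular,
all rational functions with real critical points satisfy (c). This inequality passes
to non-constant limits, so (a) implies (c).

Next we derive (a) from (b), by exhausting the surface as in \cite{Mac,N}. Take $f$
real. The faces are simply connected, so no edge is a closed curve. Remove from $H$
all edges that do not meet the disc $D(r)=\{|z|<r\}$, and let $\Omega_r$ be the
component of the remaining open set that contains $H\cap D(r)$. Each removed edge
accumulates on $\bR$, so $\Omega_r$ is simply connected. Only finitely many edges meet
$D(r)$, so $\Omega_r$ consists of finitely many faces and edges.

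Let $\chi_r:\Omega_r\to H$ be conformal, and put $R_r=f\circ\chi_r^{-1}$. The preimage
under $R_r$ of a compact subset of $\bC\setminus\bR$ is compact in $H$. So
$(R_r-i)/(R_r+i)$ has finitely many zeros and poles in $H$, and its modulus tends to
$1$ at every point of $\bR$. It is therefore a ratio of finite Blaschke products, and
$R_r$ is a real rational function. It has no critical points in $H$, and by symmetry
all its critical points are real.

By reflection, $\chi_r$ defines a real univalent meromorphic function in $D(r)$.
Composing with an automorphism of $H$, we arrange that $\chi_r(z)=z+O(z^3)$ at $0$.
The area theorem then gives
$$\frac1{\chi_r(z)}=\frac1z+\sum_{k\geq1}b_k\frac{z^k}{r^{k+1}},\qquad|b_k|\leq1 .$$
So $\chi_r$ tends to the identity as $r\to\infty$, and $R_r\to f$. This proves (a).

It remains to derive (b) from (f) when $f$ has finite order. Let $z\in H$, let $r=|z|$
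be large, and put $\eta=\min(1,y)$. Below, $C$ stands for various constants. The
function $f'$ has at most $r^C$ zeros and poles in $D(3r)$. So some circle about $z$,
of radius between $\eta/4$ and $\eta/2$, keeps a distance $\eta r^{-C}$ from them. On
this circle the differentiated Poisson--Jensen formula bounds $f''/f'$ by $r^C/\eta$
and its derivative by $r^C/\eta^2$. As $P$ is holomorphic inside the circle,
$|P|\leq r^C/\eta^2$ there. The same holds near $\bar z$.

Hence we can choose $\delta=\eta r^{-C}$ so that $\delta^2P\to0$ as $r\to\infty$,
uniformly on the discs of radius $\delta$ about $z$ and $\bar z$. By (\ref{K}),
$$K(z+\delta\zeta)=\sum_{a,b=0}^1c_{ab}\,\phi_a(\zeta)\psi_b(\bar\zeta),
\qquad|\zeta|\leq1,$$
where $\phi_a$ and $\psi_a$ solve the rescaled equations (\ref{DE}) with the same
initial data at $0$ as $\zeta^a$. They tend to $\zeta^a$ uniformly as $r\to\infty$.
The functions $1,\zeta,\bar\zeta,|\zeta|^2$ are linearly independent, so
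$$\delta\|DK(z)\|=|c_{10}|+|c_{01}|\leq C\max_{|\zeta|\leq1}|K(z+\delta\zeta)| .$$
Thus $\log^+\|DK(z)\|\leq o(r)+\log(1/\eta)$. Propositions 3 and 4(ii) now give (b).
\end{pf}

\begin{pf}{Proof of Theorem 4}
Let $g$ be a real primitive of $h$, and put $\theta_j=\pi j/(m+1)$. We have
$\sqrt{-P}=h+O(1/z)$. By \cite{Sib}, a solution $v_j$ subdominant in $S_j$ exists and
is unique up to a factor, $v_j$ and $v_{j+1}$ are linearly independent, and
\begin{equation}\label{as}
|v_j(z)|+|v_j'(z)|\leq|z|^C\exp\bigl((-1)^{j+1}\re g(z)\bigr),
\qquad\theta_{j-1}\leq\arg z\leq\theta_{j+1},
\end{equation}
for large $|z|$. By hypothesis $v_{-j}$ is proportional to $v_j$ for $1\leq j\leq m$,
and for $j=0$ and $j=m+1$ this is trivial. So (\ref{as}) also holds in the conjugate
sector.

Let $f$ be a ratio of two independent solutions. For
$\theta_j\leq\arg z\leq\theta_{j+1}$, $0\leq j\leq m$, we write (\ref{K}) as
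$$K(z)=c_j\bigl(v_j(\bar z)v_{j+1}(z)-v_{j+1}(\bar z)v_j(z)\bigr).$$
Since $\re g(\bar z)=\re g(z)$, the exponential factors cancel in each product and in
its first derivatives. So $\|DK(z)\|\leq|z|^C$. By Theorem 3, $f$ is equivalent to a
real function with real asymptotic values. In particular $P$ is real, and so are the
$\lambda_k$.

Conversely, a Nevanlinna function has a limit in each Stokes sector, and two limits
agree exactly when the two sectors have the same subdominant solution. If $f$ and its
asymptotic values are real, then conjugate sectors have the same subdominant solution,
so they are not adjacent. Hence neither half of the real axis separates two sectors.
For real non-constant $P$ this means that $P(x)\to-\infty$ as $x\to\pm\infty$. After a
dilation, $P$ has the form (\ref{pot}).
\end{pf}

\section{Nets}

The first step towards Theorem 2 is to show that an edge cannot break in a limit.

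\begin{stat}{Proposition 5}
Let $f_k$ be real rational functions with real critical points, converging locally
uniformly in $\C$ to a non-constant function $f$. Let $a\neq b$ be simple critical
points of $f$, and let $a_k\to a$, $b_k\to b$ be critical points of $f_k$. If $a$ and
$b$ are joined by an edge, then so are $a_k$ and $b_k$ for all large $k$. If $a_k$ and
$b_k$ are joined for infinitely many $k$, then $a$ and $b$ are joined.
\end{stat}

\begin{pf}{Proof}
We may assume that $f(a)$ and $f(b)$ are finite. Near $a$ we have
$f_k-f_k(a_k)=\pm\phi_k^2$, where the $\phi_k$ are real and converge to a univalent
function. So the initial part of the edge at $a_k$ converges to that of the edge at
$a$, and similarly at $b$. If $a$ and $b$ are joined, the rest of their edge is a
compact arc on which $f$ is locally univalent. The first assertion now follows from
the inverse function theorem.

Suppose that an edge $\gamma_k$ joins $a_k$ to $b_k$. Let $U_k$ be the union of
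$\gamma_k$ and the two adjacent faces. By Proposition 4(i) these faces are mapped
conformally onto opposite half-planes. As $f_k$ is open, it is injective on $U_k$. Its
image is the union of the two half-planes and the open arc $I_k=f_k(\gamma_k)$.

Take points $\alpha,\beta\in H$ on the initial parts of the edges of $f$ at $a$ and
$b$. For large $k$ the arc $I_k$ contains fixed neighborhoods of $f(\alpha)$ and
$f(\beta)$ in $\bR$. Along a subsequence, all $I_k$ thus contain one open arc $I$
through these two points. The inverses of $f_k|U_k$ map the region
$(\bC\setminus\bR)\cup I$ into $H$, and their values at $f(\alpha)$, $f(\beta)$ tend to
$\alpha$, $\beta$. They form a normal family. A limit $\psi$ takes values in $H$ and
satisfies $f(\psi(\zeta))=\zeta$. So $\psi(I)$ is a connected subset of
$H\cap f^{-1}(\bR)$ that contains $\alpha$ and $\beta$.
\end{pf}

Let $\sigma_{ij}$ be the operator on $(\C^2)^{\otimes N}$ that interchanges the $i$-th
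and $j$-th factors. It is unitary and self-adjoint. For $\bt=(t_1,\ldots,t_N)\in\C^N$
the {\em Gaudin operators} are
$$\Q_\bt(z)=\sum_{i<j}\frac{t_it_j\,(1-\sigma_{ij})}{(1-t_iz)(1-t_jz)} .$$
A function $Q$ is a {\em joint eigenvalue} if $\Q_\bt(z)e=Q(z)e$ for some vector
$e\neq0$ and all $z$. We need the following case of the results of \cite{MTV2}.

\begin{stat}{Theorem B}
Let $t_1,\ldots,t_N$ be distinct non-zero complex numbers, and $W=\prod(1-t_jz)$. The
operators $\Q_\bt(z)$ commute for different $z$. A function $Q$ is their joint
eigenvalue if and only if all solutions of
\begin{equation}\label{GE}
w''-\frac{W'}Ww'+Qw=0
\end{equation}
are polynomials.
\end{stat}

For an equation (\ref{GE}), let $p,q$ be the solutions with $q(0)=p'(0)=1$ and
$q'(0)=p(0)=0$. Then
\begin{equation}\label{WQ}
W=qp'-q'p,\qquad Q=(q'p''-q''p')/W .
\end{equation}
If the zeros of $W$ are simple, then $p$ and $q$ have no common zeros, and the zeros of
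$W$ are the critical points of $p/q$. So the joint eigenvalues correspond bijectively
to the classes of rational functions whose critical points in $\C$ are the points
$1/t_j$, all simple. For real $\bt$ and $z$ the operator $\Q_\bt(z)$ is self-adjoint.
So for real $\bt$ the functions $Q$, $p$ and $q$ are real.

Write $\|\bt\|=\sum|t_j|$. If $|z|\leq1$ and all $|t_j|\leq1/2$, then
$\|\partial\Q_\bt(z)/\partial t_i\|\leq16\|\bt\|$. Hence, for two such vectors,
\begin{equation}\label{Lip}
\|\Q_\bt(z)-\Q_\bs(z)\|\leq16\max(\|\bt\|,\|\bs\|)\,\|\bt-\bs\|,\qquad|z|\leq1 .
\end{equation}
The constant does not depend on $N$, which is what allows us to pass to the limit.

Now let $E$ be as in Theorem 2. After a real affine change of variable,
$E=\{x_1,x_2,\ldots\}$ with $3\leq|x_1|\leq|x_2|\leq\ldots$ Put
$$t_j=1/x_j,\quad S=\sum_{j=1}^\infty|t_j|,\quad\bt^N=(t_1,\ldots,t_N),\quad
E_N=\{x_1,\ldots,x_N\}.$$
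By Theorems A and B, the joint eigenvalues for $\bt^N$ are indexed by the nets $\nu$ on
$E_N$. We denote them by $Q_\nu$, and the corresponding polynomials by $p_\nu,q_\nu$.
If $\nu$ is a net on $E$, or on $E_N$ with $N\geq M$, then its pairs contained in $E_M$
form a net $\nu|M$ on $E_M$.

\begin{stat}{Proposition 6}
Let $\nu$ be a net on $E_N$. Then
\begin{equation}\label{tail}
|Q_\nu(x)-Q_{\nu|M}(x)|\leq16S\sum_{j>M}|t_j|,\qquad-1\leq x\leq1,\quad M\leq N .
\end{equation}
Moreover, for each $\epsilon>0$ there is a constant $C$, independent of $N$ and $\nu$,
such that
\begin{equation}\label{type}
|p_\nu(z)|+|q_\nu(z)|\leq Ce^{3\epsilon|z|},\qquad z\in\C .
\end{equation}
\end{stat}

\begin{pf}{Proof}
It suffices to prove the bound $16S|t_N|$ for $M=N-1$. We send $x_N$ to infinity, a
degeneration like the one in \cite{EG2}. Replace $t_N$ by $\theta t_N$, where
$0<\theta\leq1$. The order of the points on the line does not change, so $\nu$
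determines a joint eigenvalue $Q^\theta$. Put $Q^0=Q_{\nu|N-1}$.

We claim that $Q^\theta$ is continuous in $\theta\in[0,1]$. Let $\theta_k\to\theta$,
$\theta_k>0$, and pass to a subsequence along which unit eigenvectors converge. Then
$Q^{\theta_k}$ converges in the unit disc to a joint eigenvalue for the parameter
$\theta$. When $\theta=0$ the operators do not involve the last factor, so the limit is
a joint eigenvalue for $\bt^{N-1}$. The polynomials $p,q$ converge near $0$ and have
degrees at most $N+1$, so they converge in $\C$. Their limits have no common zeros, so
the ratios converge too. By Proposition 5 the limit has the net $\nu$ if $\theta>0$, and
the net $\nu|N-1$ if $\theta=0$. The uniqueness in Theorem A proves the claim.

Fix $x\in[-1,1]$. By (\ref{Lip}) and Weyl's inequality, the ordered eigenvalues of our
self-adjoint operator at $z=x$ are Lipschitz functions of $\theta$ with constant
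$16S|t_N|$. A continuous selection from finitely many such functions has the same
Lipschitz constant. This proves (\ref{tail}).

For (\ref{type}), put $\omega(z)=\sum_{x\in E}|z-x|^{-1}$. The coefficients of
(\ref{GE}) satisfy $|W'/W|\leq\omega$ and $|Q_\nu|\leq\omega^2$. On the four rays
$\arg z=\pm\pi/4,\pm3\pi/4$ the function $\omega$ is bounded and tends to zero. Where
$\omega\leq\epsilon$, the logarithmic derivative of $\epsilon|w|+|w'|$ along a ray is at
most $2\epsilon$. So $w=p_\nu$ and $w=q_\nu$ satisfy $|w|\leq Ce^{2\epsilon|z|}$ on the
rays, with $C$ independent of $N$ and $\nu$. The function $w(z)e^{-3\epsilon z}$ tends to
zero in the sector $|\arg z|\leq\pi/4$ and is bounded by $C$ on its sides. The maximum
principle gives (\ref{type}) in this sector, and the other three are treated in the same
way.
\end{pf}

\begin{pf}{Proof of Theorem 2}
Let $W=\prod_{j\geq1}(1-t_jz)$. This entire function has zero exponential type.

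{\em Existence}. Let $\nu$ be a net on $E$. By (\ref{tail}), the functions $Q_{\nu|N}$
converge uniformly on $[-1,1]$ to a limit $Q_\nu$. By (\ref{type}), a subsequence of
$(p_{\nu|N},q_{\nu|N})$ converges to a pair $(p,q)$ of real entire functions of zero
exponential type. They satisfy (\ref{WQ}) with $Q=Q_\nu$ on $[-1,1]$. So $f_\nu=p/q$
satisfies (\ref{o}), and its critical points are simple and form the set $E$. By
Proposition 5 its net is $\nu$.

{\em Uniqueness}. Let $f$ satisfy (\ref{o}) and have these critical points. We have to
show that $f$ is equivalent to some $f_\nu$. The function $W/f'$ is entire and its zeros
have even multiplicities. So $q=\sqrt{W/f'}$ is entire, as is $p=fq$, and $qp'-q'p=W$.
Define $Q$ by (\ref{WQ}); then $p$ and $q$ solve (\ref{GE}). By (\ref{o}) there are radii
$r_k\to\infty$ with
$$\mu_k=\max_{|z|\leq r_k}\log(2+|p|+|q|+|W|)=o(r_k).$$
Choose integers $d_k$ with $d_k/\mu_k\to\infty$ and $d_k/r_k\to0$. Let $p_k,q_k$ be the
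Taylor polynomials of $p,q$ of degree $d_k$, perturbed very slightly so that their
Wronskian $W_k$ has simple zeros. By Cauchy's estimates, for large $k$,
$$|W_k-W|\leq e^{-d_k/2},\qquad|z|\leq r_k/4 .$$

The zeros of $W_k$ need not be real, and we have to control the distant ones. Let $n(r)$
and $n_k(r)$ count the zeros of $W$ and $W_k$ in $|z|\leq r$. By the minimum modulus
theorem \cite[Ch.~I, Thm.~11]{L}, for each $r\leq r_k/11$ there is a circle $|z|=r'$,
$r\leq r'\leq2r$, on which $\log|W|\geq-C\mu_k$, where $C$ is an absolute constant. For
large $k$, Rouch\'e's theorem gives $n_k(r)\leq n(2r)$ for all these $r$. For larger $r$
we use $n_k(r)\leq2d_k$. Thus
$$\sum_{W_k(z)=0,\ |z|>R}\frac1{|z|}\leq\int_R^\infty\frac{n(2r)}{r^2}\,dr
+\frac{22d_k}{r_k},$$
and the integral tends to zero as $R\to\infty$. Let $N_k=\deg W_k$. This estimate and
Hurwitz's theorem show that $N_k\to\infty$, and that the reciprocals of the zeros of
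$W_k$ can be arranged in a vector $\bs^k$ with
$$\|\bs^k-\bt^{N_k}\|\to0 .$$

By Theorem B, $(q_k'p_k''-q_k''p_k')/W_k$ is a joint eigenvalue for $\bs^k$. It tends to
$Q$ uniformly on $[-1,1]$. Let $e_k$ be a corresponding unit eigenvector. By (\ref{Lip}),
$$\int_{-1}^1\bigl\|\bigl(\Q_{\bt^{N_k}}(x)-Q(x)\bigr)e_k\bigr\|^2\,dx\to0 .$$
The operators $\Q_{\bt^{N_k}}(x)$ are self-adjoint and commute. Expanding $e_k$ in an
orthonormal basis of their common eigenvectors, we write this integral as a convex
combination of the numbers $\int_{-1}^1|Q_\nu-Q|^2dx$, where $\nu$ runs over the nets on
$E_{N_k}$. So there are nets $\nu_k$ with $Q_{\nu_k}\to Q$ in $L^2[-1,1]$.

Pass to a subsequence along which $\nu_k|M$ is eventually constant for each $M$. These
restrictions are the restrictions of one net $\nu$ on $E$. Letting $k\to\infty$ in
(\ref{tail}), we get $|Q-Q_{\nu|M}|\leq16S\sum_{j>M}|t_j|$ on $[-1,1]$. Hence $Q=Q_\nu$
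there. So $f$ and $f_\nu$ are ratios of solutions of the same equation (\ref{GE}), and
they are equivalent.
\end{pf}

{\em Remarks}. At a real point $x$ which is not critical,
$$\pm K(x+iy)=y+\tfrac23P(x)y^3+O(y^4).$$
So the functions of Theorem 3, which satisfy $|K|\leq y$, have $P\leq0$ on the real axis.
Consequently a non-zero solution of (\ref{DE}) has at most one zero on any real interval
free of poles of $P$. For polynomial $P$ this is the observation from \cite{EM} quoted in
the Introduction.

The hypothesis of Theorem 4 is realized for every $m$. Divide $\bR$ into $m+2$ arcs, glue
the upper and lower half-planes along one of them, and attach a logarithmic end along each
of the $2m+2$ remaining boundary arcs. By Nevanlinna's theorem \cite{N}, in the symmetric
form explained in \cite{EM}, this is the surface of a real Nevanlinna function with
$\deg P=2m$, and its asymptotic values are real.

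Theorem 2 is proved here only for $n=2$ and simple critical points. For curves with
$n\geq3$ one expects infinite Young tableaux in place of nets, but we have no analogue of
Proposition 5 in that case.

\end{document}
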